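\documentclass[leqno,12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of the moderate deviation principle for spectral measures of the classical ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Nagel's moderate deviation principle for the weighted spectral measure of the Gaussian, Laguerre and Jacobi ensembles, for all $\beta>0$ and all speeds $1\ll a_n\ll n$. One argument, starting from the joint density, covers the three cases. An integration by parts shows that the eigenvalues do not contribute to the deviations, and the rate function is then read off from the Laplace transform of the gamma distribution. No tridiagonal model and no path counting is needed.
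\end{abstract}

\section{Introduction}

A self-adjoint $n\times n$ matrix with eigenvalues $\lambda_1,\dots,\lambda_n$ and orthonormal eigenvectors $u_1,\dots,u_n$ defines two probability measures, the empirical eigenvalue distribution and the spectral measure,
\begin{align}\label{measures}
\hat\mu_n=\frac1n\sum_{i=1}^n\delta_{\lambda_i},\qquad \mu_n=\sum_{i=1}^n w_i\delta_{\lambda_i},
\end{align}
where $w_i=|\langle u_i,e_1\rangle|^2$. For the Gaussian, Laguerre and Jacobi ensembles they converge to a common limit $\sigma$. \citet{nagel2013} determined the moderate deviations of $\mu_n$ from this limit, and our aim is a simpler proof of his theorem.

We first fix the terminology. Random elements $X_n$ of a metric space $U$ satisfy a large deviation principle (LDP) with speed $a_n\to\infty$ and good rate function $\mathcal I:U\to[0,\infty]$ if the sets $\{\mathcal I\le c\}$, $c<\infty$, are compact and
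\begin{itemize}
\item[(i)] $\limsup_n a_n^{-1}\log P(X_n\in B)\le-\inf_B\mathcal I$ whenever $B\subset U$ is closed,
\item[(ii)] $\liminf_n a_n^{-1}\log P(X_n\in B)\ge-\inf_B\mathcal I$ whenever $B\subset U$ is open.
\end{itemize}
Throughout, $(a_n)_n$ is an arbitrary positive sequence with $a_n\to\infty$ and $a_n/n\to0$. An LDP with this speed is called a moderate deviation principle (MDP).

The proof of \citet{nagel2013} begins with the tridiagonal models of \citet{de2002} and \citet{kn2004}, which give a different system of independent coordinates for each ensemble. It passes to the moments by the delta method, with Jacobians computed by \citet{cks1993} and \citet{dn2012}. The resulting quadratic form is identified by counting lattice paths, and singular measures are handled by a compactness argument. The later MDP of \citet{gn2025}, for a different scaling of the Laguerre ensemble, also rests on the tridiagonal model.

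At other scales it is known that one can work with the weights $w_i$ directly. \citet{gnr2016} write them as normalised gamma variables to obtain large deviations, and \citet{duy2016} uses their law to identify the variance in the central limit theorem. Closest to our argument is the proof of Theorem 2.1 in \citet{nagel2018}, where a central limit theorem is derived by expanding the Laplace transform of the gamma variables, given the eigenvalues.

We carry out this expansion on the moderate scale. To do so for every speed and for polynomial test functions, we need that, up to an exponentially small probability, the eigenvalues are bounded and the moments of $\hat\mu_n$ are within $O(n^{-1/2})$ of their limits. This is far weaker than the known rigidity estimates and has a short direct proof. It uses the loop equations of \citet{joh1998} and a moment argument in the manner of \citet{cha2007}; a much finer version of this combination is found in \citet{bmp2022}. In the last step we follow \citet{nagel2013} in taking a projective limit and expanding the rate in orthonormal polynomials, but the Riesz--Fischer theorem removes the need to treat singular measures separately. Apart from textbook theorems on large deviations, the proof is self-contained.

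Section 2 defines the ensembles and states the theorem, together with the two steps leading to it. Section 3 provides one identity for the weights and one for the eigenvalues. The proofs are given in Section 4.

\section{Classical ensembles, results}

Fix $\beta>0$ and $\gamma,\delta>-1$. In each classical ensemble, the vector $\lambda=(\lambda_1,\dots,\lambda_n)$ has a density of the form
\begin{align}\label{density}
f_n(\lambda)=c_n\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n v(\lambda_i)\,e^{-\frac{\beta n}{2}V(\lambda_i)},\qquad\lambda\in J^n.
\end{align}
The interval $J$, the functions $v,V$ and the limit law $\sigma$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cccl}
 & $J$ & $v(x)$ & $V(x)$ & density of $\sigma$\\ \hline
Gaussian & $\R$ & $1$ & $x^2/2$ & $\frac1{2\pi}\sqrt{4-x^2}$ on $(-2,2)$\\
Laguerre & $(0,\infty)$ & $x^\gamma$ & $x$ & $\frac1{2\pi x}\sqrt{x(4-x)}$ on $(0,4)$\\
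Jacobi & $(0,1)$ & $x^\gamma(1-x)^\delta$ & $0$ & $\frac1\pi(x(1-x))^{-1/2}$ on $(0,1)$
\end{tabular}
\end{center}
The weights $(w_1,\dots,w_n)$ are independent of $\lambda$ and Dirichlet distributed with all parameters equal to $\beta/2$. For general $\beta$, this description and \eqref{measures} are the definition of the spectral measure $\mu_n$.

We write $\mu(g)=\int g\,d\mu$ and $m_k(\mu)=\mu(x^k)$. Let $\mathcal M_0$ be the space of finite signed measures on $\R$ with compact support and total mass zero. By the Weierstrass theorem, such a measure is determined by its moments. We give $\mathcal M_0$ the metrisable topology of convergence of all moments and its Borel $\sigma$-algebra, and put
\begin{align*}
\nu_n=\sqrt{n/a_n}\,(\mu_n-\sigma)\in\mathcal M_0 .
\end{align*}

\begin{thm}[\citealp{nagel2013}]\label{main}
For each of the three ensembles, $(\nu_n)_n$ satisfies the MDP in $\mathcal M_0$ with speed $a_n$ and good rate function
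\begin{align*}
\mathcal I(\mu)=\begin{cases}\displaystyle\frac\beta4\int\Big(\frac{d\mu}{d\sigma}\Big)^2d\sigma&\text{if }\mu\ll\sigma,\\[2mm] \infty&\text{otherwise.}\end{cases}
\end{align*}
\end{thm}

Let $p_0=1,p_1,p_2,\dots$ be the orthonormal polynomials of $\sigma$. We never need their explicit form. Theorem \ref{main} will follow from its finite-dimensional version.

\begin{thm}\label{finite}
For every $k\ge1$, the vectors $(\nu_n(p_1),\dots,\nu_n(p_k))$ satisfy the MDP in $\R^k$ with good rate function $\frac\beta4\|x\|^2$.
\end{thm}

The law of the eigenvalues enters only through the next estimate. Here and below, $C$ denotes a constant that does not depend on $n$ and may change from one occurrence to the next.

\begin{lem}\label{eigen}
For every $k\ge1$ there is a $C$ such that, with probability at least $1-Ce^{-n}$,
\begin{align*}
\max_{i\le n}|\lambda_i|\le C\qquad\text{and}\qquad\max_{j\le k}|m_j(\hat\mu_n)-m_j(\sigma)|\le\frac C{\sqrt n}.
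\end{align*}
\end{lem}

\section{Gamma variables, loop equations}

Let $G_1,\dots,G_n$ be independent gamma variables with shape $\beta/2$ and mean $1$, independent of $\lambda$. By the usual construction of the Dirichlet distribution we may take $w_i=G_i/(G_1+\dots+G_n)$. As $u\to0$,
\begin{align}\label{gamma}
\log\E[e^{uG_1}]=-\frac\beta2\log\Big(1-\frac{2u}\beta\Big)=u+\frac{u^2}\beta+O(|u|^3).
\end{align}

We turn to the eigenvalues. Fix $k\ge1$. For a compactly supported probability measure $\mu$ with moments $m_0=1,m_1,m_2,\dots$, let
\begin{align*}
Q_k(\mu)=\mu(hV')-\iint\frac{h(x)-h(y)}{x-y}\,\mu(dx)\mu(dy),
\end{align*}
where the quotient equals $h'(x)$ on the diagonal and $h$ is the polynomial in the following table. The sums run over $i,j\ge0$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cl}
 & $h(x)$ & $Q_k(\mu)$\\ \hline
Gaussian & $x^{k-1}$ & $m_k-\sum_{i+j=k-2}m_im_j$\\
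Laguerre & $x^k$ & $m_k-\sum_{i+j=k-1}m_im_j$\\
Jacobi & $x^k(1-x)$ & $\sum_{i+j=k}m_im_j-\sum_{i+j=k-1}m_im_j$
\end{tabular}
\end{center}
In all cases there are $c\in\{1,2\}$ and a polynomial $T_k$ such that
\begin{align}\label{recursion}
Q_k(\mu)=c\,m_k+T_k(m_1,\dots,m_{k-1}),\qquad\text{and moreover}\qquad Q_k(\sigma)=0.
\end{align}
For the semicircle and Marchenko--Pastur laws, the last equation is the Catalan recursion for their moments. For the arcsine law it follows by squaring $\sum_{j\ge0}m_j(\sigma)z^j=(1-z)^{-1/2}$.

The loop equation is the counterpart of $Q_k(\sigma)=0$ for finite $n$. Let $F$ be a polynomial in $\lambda$. As a function of $\lambda_i$, the product $h(\lambda_i)Ff_n$ is continuous, and smooth away from the other $\lambda_j$. It tends to zero at both ends of $J$, since $h$ vanishes at the finite endpoints and $\gamma,\delta>-1$. Its derivative is integrable over $J^n$. Indeed, it decays exponentially at infinity, and $v$ and $(hv)'$ are integrable near the finite endpoints. A term with a factor $|\lambda_i-\lambda_j|^{\beta-1}$ can be integrated in $\lambda_i$ first, because $\beta>0$ and $hv$ is bounded on bounded sets. Hence $\int\partial_i(h(\lambda_i)Ff_n)\,d\lambda=0$. Summing over $i$ and writing $D=\sum_ih(\lambda_i)\partial_i$, we get
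\begin{align*}
\E[DF]=-\E\big[F\,\big(n\hat\mu_n(h')+D\log f_n\big)\big].
\end{align*}
By \eqref{density},
\begin{align*}
D\log f_n&=\frac\beta2\sum_{i\ne j}\frac{h(\lambda_i)-h(\lambda_j)}{\lambda_i-\lambda_j}+\sum_{i=1}^n\Big(\frac{hv'}v-\frac{\beta n}2hV'\Big)(\lambda_i)\\
&=-\frac{\beta n^2}2Q_k(\hat\mu_n)+n\hat\mu_n\Big(\frac{hv'}v-\frac\beta2h'\Big).
\end{align*}
We arrive at the loop equation
\begin{align}\label{loop}
\E[XF]=\frac2{\beta n^2}\,\E[DF],\qquad\text{where}\quad X=Q_k(\hat\mu_n)+\frac1n\hat\mu_n(r).
\end{align}
Here $r=h'-\frac2\beta(hv)'/v$ is a polynomial that does not depend on $n$.

\section{Proofs}

We begin with a crude bound on $R=1+\max_i|\lambda_i|$. Bounds of this kind, and the use of Jensen's inequality for them, are standard for log-gases; compare \citet{joh1998}.

\begin{prop}\label{max}
For every $d\ge1$ there is a $C$ such that $\E[R^{dn}]\le C^n$ for all $n$.
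\end{prop}

\noindent\textbf{Proof:}
Given $\lambda_2,\dots,\lambda_n$, the density of $\lambda_1$ on $J$ is proportional to
\begin{align*}
q(x)=v(x)\,e^{-\frac{\beta n}2V(x)}\prod_{j=2}^n\Big(\frac{|x-\lambda_j|}{1+|\lambda_j|}\Big)^\beta .
\end{align*}
The function $y\mapsto\int_0^1\log\frac{|x-y|}{1+|y|}\,dx$ is continuous on $\R$ and vanishes at infinity, so it is bounded. Since $(0,1)\subset J$, Jensen's inequality gives $\int_Jq\ge\exp\int_0^1\log q\ge C^{-n}$, uniformly in $\lambda_2,\dots,\lambda_n$. Each ratio in the product is at most $1+|x|$, so by symmetry
\begin{align*}
\E[R^{dn}]\le n\,\E[(1+|\lambda_1|)^{dn}]\le nC^n\int_J\Big[(1+|x|)^{d+\beta}e^{-\frac\beta2V(x)}\Big]^nv(x)\,dx .
\end{align*}
The function in square brackets is bounded on $J$ and integrable against $v$. The integral is therefore at most $C^n$. \QED

\noindent\textbf{Proof of Lemma \ref{eigen}:}
The variable $X$ in \eqref{loop} is a polynomial of fixed degree in finitely many moments of $\hat\mu_n$, with coefficients bounded in $n$. Since $Dm_j(\hat\mu_n)=j\hat\mu_n(x^{j-1}h)$, the same is true of $DX$. Thus $|DX|\le CR^d$ for some $d\ge1$ independent of $n$. Take $F=X^{2n-1}$ in \eqref{loop}. By H\"older's inequality,
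\begin{align*}
\E[X^{2n}]=\frac{2(2n-1)}{\beta n^2}\,\E[X^{2n-2}DX]\le\frac Cn\,\E[X^{2n}]^{1-1/n}\,\E[R^{dn}]^{1/n}.
\end{align*}
These expectations are finite, so Proposition \ref{max} yields $\E[(nX^2)^n]\le C^n$. By Markov's inequality, applied to $(nX^2)^n$ and to $R^n$, we have $nX^2\le C$ and $R\le C$ outside an event of probability at most $2e^{-n}$. Together these bounds give $|Q_k(\hat\mu_n)|\le C/\sqrt n$.

Now use this for each of $Q_1,\dots,Q_k$. By \eqref{recursion} and the local Lipschitz continuity of $T_j$, induction on $j$ gives $|m_j(\hat\mu_n)-m_j(\sigma)|\le C/\sqrt n$ for all $j\le k$, outside an event of probability at most $2ke^{-n}$. \QED

The remaining proofs use four general facts. The first three are Theorems 2.3.6, 4.2.1 and 4.6.1 of \citet{dz1998}, with speed $a_n$.
\begin{itemize}
\item[(a)] (G\"artner--Ellis) Let $X_n$ take values in $\R^d$. If $a_n^{-1}\log\E[e^{a_n\langle t,X_n\rangle}]\to\Lambda(t)$ for all $t\in\R^d$, with $\Lambda$ finite and differentiable, then $X_n$ satisfies the LDP with good rate function $x\mapsto\sup_t(\langle t,x\rangle-\Lambda(t))$.
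\item[(b)] (Contraction) If $X_n$ satisfies the LDP with good rate function $\mathcal J$ and $\phi$ is continuous, then $\phi(X_n)$ satisfies it with good rate function $y\mapsto\inf_{\phi(x)=y}\mathcal J(x)$.
\item[(c)] (Dawson--G\"artner) Let $X_n$ take values in $\R^\N$, with the product topology. If for every $k$ its first $k$ coordinates satisfy the LDP with good rate function $\mathcal J_k$, then $X_n$ satisfies it with good rate function $x\mapsto\sup_k\mathcal J_k(x_1,\dots,x_k)$.
\item[(d)] Let $X_n$ take values in $U$ and let $\Phi:U\to U'$ be a homeomorphism onto its image. If $\Phi(X_n)$ satisfies the LDP in $U'$ with good rate function $\mathcal J$ and $\{\mathcal J<\infty\}\subset\Phi(U)$, then $X_n$ satisfies it in $U$ with good rate function $\mathcal J\circ\Phi$.
\end{itemize}
To see (d), write an open (closed) subset of $U$ as $\Phi^{-1}(B)$ with $B$ open (closed), and note that $\inf_B\mathcal J=\inf_{\Phi^{-1}(B)}\mathcal J\circ\Phi$. The level sets of $\mathcal J\circ\Phi$ are homeomorphic to those of $\mathcal J$.

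\medskip

\noindent\textbf{Proof of Theorem \ref{finite}:}
We condition on the event of Lemma \ref{eigen}, with $2k$ in place of $k$. This changes every probability by at most $Ce^{-n}$, which does not affect (i) and (ii) because $n/a_n\to\infty$. The event depends only on $\lambda$, so the $G_i$ keep their joint law and remain independent of $\lambda$. We may thus assume that the bounds of the lemma hold almost surely.

Since $\sigma(p_j)=0$ for $j\ge1$, the vector in the theorem equals $Z_n/S_n$, where
\begin{align*}
Z_n=\frac1{\sqrt{na_n}}\sum_{i=1}^nG_i\,\big(p_1(\lambda_i),\dots,p_k(\lambda_i)\big),\qquad S_n=\frac1n\sum_{i=1}^nG_i .
\end{align*}
Fix $(t,s)\in\R^k\times\R$ and put $p=t_1p_1+\dots+t_kp_k$ and $\varepsilon_n=\sqrt{a_n/n}\to0$. The coefficient of $G_i$ in $a_n(\langle t,Z_n\rangle+sS_n)$ is $\varepsilon_np(\lambda_i)+\varepsilon_n^2s$, which is $O(\varepsilon_n)$ as the eigenvalues are bounded. So \eqref{gamma} gives
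\begin{align*}
\frac1{a_n}\log\E\big[e^{a_n(\langle t,Z_n\rangle+sS_n)}\,\big|\,\lambda\big]=\frac{\hat\mu_n(p)}{\varepsilon_n}+s+\frac{\hat\mu_n(p^2)}\beta+O(\varepsilon_n).
\end{align*}
We have $\sigma(p)=0$ and $\sigma(p^2)=\|t\|^2$. By the bounds on the moments, the first term is $O(a_n^{-1/2})$ and $\hat\mu_n(p^2)=\|t\|^2+O(n^{-1/2})$. The right-hand side therefore converges to
\begin{align*}
\Lambda(t,s)=s+\|t\|^2/\beta
\end{align*}
uniformly in $\lambda$, and the same limit holds for the expectation taken over $\lambda$ as well.

By (a), the pair $(Z_n,S_n)$ satisfies the MDP with a good rate function, whose value at $(x,y)$ is $\frac\beta4\|x\|^2$ if $y=1$ and $\infty$ otherwise. By (d), this MDP holds in $\R^k\times(0,\infty)$. It remains to apply (b) to $\phi(x,y)=x/y$. \QED

\noindent\textbf{Proof of Theorem \ref{main}:}
Define $\Phi:\mathcal M_0\to\R^\N$ by $\Phi(\mu)=(\mu(p_j))_{j\ge1}$. As $\mu(\R)=0$, the first $k$ coordinates of $\Phi(\mu)$ are an invertible linear function of $m_1(\mu),\dots,m_k(\mu)$. Hence $\Phi$ is injective and is a homeomorphism onto its image. By Theorem \ref{finite} and (c), $\Phi(\nu_n)$ satisfies the MDP with good rate function
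\begin{align*}
\mathcal J(x)=\frac\beta4\sum_{j=1}^\infty x_j^2 .
\end{align*}

Let $H=\{g\in L^2(\sigma):\sigma(g)=0\}$. Since $\sigma$ has compact support, $g\sigma\in\mathcal M_0$ for every $g\in H$, and $p_1,p_2,\dots$ is an orthonormal basis of $H$. By the Riesz--Fischer theorem, $g\mapsto\Phi(g\sigma)$ is an isometry from $H$ onto $\ell^2=\{\mathcal J<\infty\}$. In particular (d) applies, and $\nu_n$ satisfies the MDP in $\mathcal M_0$ with good rate function $\mathcal J\circ\Phi$. As $\Phi$ is injective, $\mathcal J(\Phi(\mu))$ is finite exactly when $\mu=g\sigma$ with $g\in H$, and in that case it equals $\frac\beta4\sigma(g^2)$. Thus $\mathcal J\circ\Phi=\mathcal I$. \QED

\end{document}
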